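\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\logit}{\operatorname{logit}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\BIS}{\#\mathsf{BIS}}
\newcommand{\fpras}{\mathsf{FPRAS}}
\newcommand{\Spin}{\mathsf{2Spin}}
\newcommand{\eps}{\epsilon}
\newcommand{\lh}{\widehat{\lambda}}
\newcommand{\ls}{\lambda_{*}}

\title{A Sharp Computational Threshold for Ferromagnetic 2-Spin Systems via Influences between Ports}
\author{Claude}
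\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For antiferromagnetic $2$-spin systems, the boundary between easy and hard approximate counting is known exactly. For ferromagnetic systems with edge weights $\beta<\gamma$ and external fields at most $\lambda$, a gap separates the known algorithms from the known hardness results. Guo and Lu (2018) asked for the exact threshold. We close the gap for all ferromagnetic $\beta<\gamma$. There is a number $\ls(\beta,\gamma)$ such that, on multigraphs of arbitrary degree, the partition function has an $\fpras$ when $\lambda<\ls$ and is $\BIS$-equivalent to approximate when $\lambda>\ls$. Neither of the two explicit thresholds in the literature equals $\ls$ in general, and we show that each is asymptotically correct in one limit.

The threshold is characterized by a restricted form of spectral independence. It measures correlations only between \emph{ports}, the places where the field is low enough that a long path could be attached. If these correlations are bounded, a random-cluster dynamics mixes rapidly. If they are unbounded, an arbitrarily small increase of $\lambda$ yields a gadget with coexisting phases. We locate $\ls$ by treating influences as derivatives of log marginal ratios, following Chen, Liu, and Vigoda (2020).
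\end{abstract}

\section{Introduction}

Approximate counting for antiferromagnetic $2$-spin systems has a sharp threshold. It is tractable in the tree uniqueness region \cite{Wei06,LLY13} and intractable in the non-uniqueness region \cite{Sly10,SS14}. For ferromagnetic systems, whose classification was begun by Goldberg, Jerrum, and Paterson \cite{GJP03}, no such result has been available beyond the Ising model. Tree uniqueness cannot be the criterion, since the ferromagnetic Ising model is tractable at all temperatures \cite{JS93}.

Let $G=(V,E)$ be a graph with $n$ vertices and $m$ edges. Throughout, graphs have no loops but may have parallel edges. Given edge weights $\beta,\gamma>0$ and fields $\lambda_v>0$, a configuration $\sigma\in\{0,1\}^V$ has weight
\[
\prod_{v\in V}\lambda_v^{\sigma_v}\prod_{uv\in E}M(\sigma_u,\sigma_v),\qquad M(1,1)=\beta,\quad M(0,0)=\gamma,\quad M(0,1)=M(1,0)=1.
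\]
The partition function $Z$ is the total weight, and the Gibbs distribution $\mu$ is proportional to the weight. The system is \emph{ferromagnetic} if $\beta\gamma>1$. The case $\beta=\gamma$ is the Ising model, which is settled by \cite{JS93,GJ07}. We assume from now on that $\beta\gamma>1$ and $\beta<\gamma$.

Following \cite{GL18}, $\Spin(\beta,\gamma,\lambda)$ is the problem of approximating $Z$, given a graph and fields $\lambda_v\in(0,\lambda]$. An $\fpras$ returns a $(1\pm\eps)$-approximation with probability at least $3/4$ in time polynomial in the input size and $1/\eps$. The benchmark for hardness is $\BIS$, the problem of counting independent sets in bipartite graphs, which is conjectured to have no $\fpras$ \cite{DGGJ04}. Every ferromagnetic $2$-spin problem reduces to $\BIS$ \cite{GJ07}.

Earlier results are stated in terms of
\[
\rho=\sqrt{\gamma/\beta},\qquad \Delta_c=\frac{\sqrt{\beta\gamma}+1}{\sqrt{\beta\gamma}-1},\qquad D=\lfloor\Delta_c\rfloor+2,\qquad \lambda_c=\rho^{\Delta_c+1}.
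\]
There is an $\fpras$ for $\lambda\le\rho^2$ \cite{GJP03,LLZ14}. When $\beta\le1$, Guo and Lu \cite{GL18} gave a deterministic algorithm for $\lambda<\lambda_c$. In the same range, rapid mixing of the Glauber dynamics was proved for bounded degrees by Chen, Liu, and Vigoda \cite{CLV20}, and for all degrees in \cite{FGY26a}. When $\beta>1$, the algorithms of \cite{GLL20,FGY26b} reach $\rho^{\pi/\arctan\sqrt{\beta\gamma-1}}$, which is smaller than $\lambda_c$. On the other side, Liu, Lu, and Zhang \cite{LLZ14} proved that $\Spin(\beta,\gamma,\lambda)$ is $\BIS$-hard for $\lambda>\rho^D$.

Since $D>\Delta_c+1$, these results leave a gap for every choice of $\beta$ and $\gamma$. Guo and Lu showed by an example that correlation decay can persist slightly above $\lambda_c$, and they posed the exact threshold as an open question. It was not known whether an exact threshold exists, that is, whether every $\lambda$ but one is either tractable or $\BIS$-hard. Our main result shows that it does.

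\begin{thm}[Sharp threshold]\label{thm:main}
Let $0<\beta<\gamma$ and $\beta\gamma>1$, and let $\ls=\ls(\beta,\gamma)$ be given by \eqref{eq:threshold} below.
\begin{enumerate}
\item If $\lambda<\ls$, then $\Spin(\beta,\gamma,\lambda)$ has an $\fpras$, and $\mu$ can be sampled within total variation distance $\eps$ in time polynomial in the input size and $\log(1/\eps)$.
\item If $\lambda>\ls$, then $\Spin(\beta,\gamma,\lambda)$ is $\BIS$-equivalent under approximation-preserving reductions.
\end{enumerate}
\end{thm}

The next theorem places $\ls$. Put $\lh=(\gamma-1)/(\beta-1)$ if $\beta>1$, and $\lh=\infty$ otherwise.

\begin{thm}[Location of the threshold]\label{thm:location}
We have $\lambda_c\le\ls\le\min\{\rho^D,\lh\}$. If $\beta\le2/3$, then also $\ls\ge\beta^{-D}/(D-1)$.
\end{thm}

\begin{coro}\label{cor:limits}
Fix $\beta\gamma>1$. As $\rho\downarrow1$, the exponent $\log\ls/\log\rho$ tends to $\Delta_c+1$. As $\rho\to\infty$, we have $\ls=\Theta(\rho^D)$.
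\end{coro}

Thus neither $\lambda_c$ nor $\rho^D$ is the threshold in general, and our algorithm can exceed $\lambda_c$ by an arbitrarily large factor. For example, if $\beta\gamma=4$ and $\beta\le2/3$, then $\lambda_c=16\beta^{-4}$, while $\frac14\beta^{-5}\le\ls\le32\beta^{-5}$.

These results have three limitations. The threshold is given by a variational formula and not in closed form. Theorem~\ref{thm:main} says nothing at $\lambda=\ls$ itself. Finally, the hard instances may contain parallel edges, so on simple graphs we only obtain the algorithm.

\subsection{The threshold by influences between ports}

Let $g(x)=(\beta x+1)/(x+\gamma)$ be the factor that a child with marginal ratio $x$ contributes to the tree recursion. Let $q=q(\lambda)$ be the positive solution of $q=g(\lambda q)$. Attaching a very long path with fields $\lambda$ to a vertex multiplies the field of that vertex by nearly $q$. For $\lambda<\lh$ we have $q<1$, so $q$ is the price of a weak connection. A port is a place where this price has already been paid.

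\begin{defn}[Port susceptibility]\label{def:port}
Let $1\le\lambda<\lh$. A \emph{port system} for $\lambda$ is a graph with $p_v\ge0$ ports at each vertex $v$ and with fields $\lambda_v\le\lambda q^{p_v}$. Its \emph{port matrix} is indexed by the ports and has entries $C_{ij}=\Cov_\mu(\sigma_{v(i)},\sigma_{v(j)})$, where $v(i)$ is the vertex carrying port $i$. We let $\chi(\lambda)$ be the supremum of $\lambda_{\max}(C)$ over all finite port systems for $\lambda$.
\end{defn}

Since $q$ increases with $\lambda$, the function $\chi$ is nondecreasing. The threshold is
\begin{equation}\label{eq:threshold}
\ls=\sup\{\lambda\in[1,\lh):\chi(\lambda)<\infty\}.
\end{equation}
Theorem~\ref{thm:main} comes from the following two statements. The random-cluster measure in the first one is defined in Section~\ref{sec:prelim}.

\begin{thm}\label{thm:mixing}
Let $1\le\lambda<\lh$ and $\chi(\lambda)<\infty$. For every graph with $m\ge1$ edges and fields at most $\lambda$, the Glauber dynamics for the random-cluster measure has spectral gap $\Omega(m^{-1-K})$, where $K=O_{\beta,\gamma,\lambda}(\chi(\lambda))$.
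\end{thm}

\begin{thm}\label{thm:hard}
Let $1\le\lambda_0<\lambda<\lh$ and $\chi(\lambda_0)=\infty$. Then $\Spin(\beta,\gamma,\lambda)$ is $\BIS$-hard.
\end{thm}

Our starting point is the method of \cite{CLV20}. There, the influence of a vertex is viewed as a derivative of its log marginal ratio. Contraction then bounds the total influence, and the spectral independence theorem of \cite{ALO20} gives rapid mixing. We change this scheme in one place: we sum influences over ports only. This weaker hypothesis still implies rapid mixing. Its advantage is that its failure can be used in a reduction, because ports are places where gadgets can be wired together without exceeding the allowed field.

Several ingredients come from earlier work. Our random-cluster representation is of Edwards--Sokal type \cite{ES88}, and related ones for these systems appear in \cite{GL18,FGY26b}. The recursion in Section~\ref{sec:mixing} is a version of the martingale method of Lu and Yau \cite{LY93}, run in a random order. Reductions from phase coexistence go back to \cite{Sly10,CGG16}. We analyze our gadget with Ruozzi's inequality \cite{Ruo12} and a first moment over random lifts as in \cite{Von13}. On trees, Lemma~\ref{lem:GL} is the contraction inequality of \cite{GL18}. Our proof of it on general graphs is an extremal induction, in the spirit of \cite{DSS23}.

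\section{Preliminaries}\label{sec:prelim}

Constants may depend on $\beta,\gamma,\lambda$ and on fixed gadgets. In computational statements $\beta,\gamma,\lambda$ are algebraic and the input fields are rational. Fields that we construct are rounded down to polynomially many bits, which has a negligible effect. Reductions are approximation-preserving in the sense of \cite{DGGJ04}; they may be randomized and adaptive.

\subsubsection*{Mixing time and spectral gap}

The spectral gap of a chain $P$ that is reversible for $\phi$ is the infimum of $\frac12\sum_{x,y}\phi(x)P(x,y)(f(x)-f(y))^2/\Var_\phi(f)$ over nonconstant $f$. Glauber dynamics resamples a uniformly chosen coordinate from its conditional law. Its eigenvalues are nonnegative, so it is $\eps$-close to $\phi$ after $O(\mathrm{gap}^{-1}\log\frac{1}{\eps\min\phi})$ steps.

\subsubsection*{Ratio and influence}

The marginal ratio of $r$ is $R_r=\mu(\sigma_r=1)/\mu(\sigma_r=0)$, and its influence on $v$ is
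\[
\II(r\to v)=\mu(\sigma_v=1\mid\sigma_r=1)-\mu(\sigma_v=1\mid\sigma_r=0).
\]
We use the identities from \cite{CLV20}:
\begin{equation}\label{eq:deriv}
\II(r\to v)=\frac{\partial\log R_r}{\partial\log\lambda_v}=\frac{\Cov(\sigma_r,\sigma_v)}{\Var(\sigma_r)}.
\end{equation}
Ferromagnetic weights are log-supermodular, and this property survives pinning and summing out variables \cite{KR80}. By the FKG inequality, increasing functions are positively correlated. In particular, influences are nonnegative. Bounding the top eigenvalue by the largest row sum gives
\begin{equation}\label{eq:row}
\lambda_{\max}(C)\le\max_r\ \Var(\sigma_r)\sum_w p_w\,\II(r\to w).
\end{equation}
If flipping $\sigma_v$ changes a function $F$ by at most $c_v$ for every $v$, then
\begin{equation}\label{eq:lip}
\Var(F)\le\Var\Big(\sum_v c_v\sigma_v\Big).
\end{equation}
Indeed, $\sum_vc_v\sigma_v+F$ and $\sum_vc_v\sigma_v-F$ are increasing, so their covariance is nonnegative.

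\subsubsection*{Open and closed edges}

Fix $1\le\lambda<\lh$. The number $q$ is the unique positive root of
\begin{equation}\label{eq:q}
\lambda q^2+(\gamma-\beta\lambda)q-1=0.
\end{equation}
Since $g$ takes values in $(1/\gamma,\beta)$ on the positive axis, so does $q$. Implicit differentiation shows that $q$ is strictly increasing in $\lambda$. Evaluating \eqref{eq:q} at $1$ and at $1/\rho$ shows that $q<1$, and that $q\ge1/\rho$ whenever $\lambda\ge\rho^2$.

Put $T=\gamma-1/q>0$. By \eqref{eq:q} we have $\beta-q=T/\lambda$. Hence $M=M_0+M_1$, where
\[
M_0(a,b)=q^{a+b-1},\qquad M_1(a,b)=T\lambda^{-a}\,\mathbf 1[a=b].
\]
Give a pair $(\sigma,\omega)$ with $\omega\subseteq E$ the weight
\[
\prod_v\lambda_v^{\sigma_v}\prod_{uv\notin\omega}M_0(\sigma_u,\sigma_v)\prod_{uv\in\omega}M_1(\sigma_u,\sigma_v).
\]
The total weight is $Z$ and the law of $\sigma$ is $\mu$. The law $\phi$ of $\omega$ is the \emph{random-cluster measure}. Edges in $\omega$ are \emph{open} and the others are \emph{closed}.

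\begin{lem}\label{lem:pin}
Suppose all fields are at most $\lambda$. Condition on the states of the edges in $S\subseteq E$. The law of $\sigma$ is then the Gibbs distribution of a port system for $\lambda$, obtained by contracting the open edges of $S$ and replacing each closed edge of $S$ by a port at each of its ends.
\end{lem}

\begin{proof}
A component of open edges of $S$ with $j$ vertices has at least $j-1$ edges. If it meets $p$ ends of closed edges of $S$, its field is at most $\lambda^j\lambda^{-(j-1)}q^p=\lambda q^p$. Edges outside $S$ keep the weight $M$. If such an edge becomes a loop, we delete it and multiply the field by $\beta/\gamma<1$.
\end{proof}

Taking $S=E$ shows that, given $\omega$, the components receive independent spins with explicit ratios at most $\lambda$. For $e=uv$ put $r_e(\sigma)=M_1(\sigma_u,\sigma_v)/M_0(\sigma_u,\sigma_v)$. For $\omega\not\ni e$ we get
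\begin{equation}\label{eq:zeta}
\zeta_e(\omega):=\frac{\phi(\omega+e)}{\phi(\omega)}=\E[r_e\mid\omega]\in[b_0,b_1],\qquad b_0=\frac{Tq}{(1+\lambda)^2},\quad b_1=\max\Big\{Tq,\frac{T}{\lambda q}\Big\}.
\end{equation}
The lemma also shows that an oracle for $\Spin(\beta,\gamma,\lambda)$ approximates all conditional edge probabilities of $\phi$. Sampling the edges one at a time, and then the spins, turns such an oracle into an approximate sampler for $\mu$.

\subsubsection*{Long paths}

\begin{lem}\label{lem:path}
Consider a path with $\ell$ edges whose interior vertices have field $\lambda$. After the interior spins are summed out, its weight as a function of the end spins $a,b$ is
\[
c_\ell\,\alpha_\ell^{\,a+b}e^{\eta_\ell ab},\qquad\text{where } qe^{-\eta_\ell}\le\alpha_\ell\le q\ \text{ and }\ \eta_\ell=\Theta(\vartheta^\ell)
\]
for a constant $\vartheta\in(0,1)$. The numbers $c_\ell,\alpha_\ell,\eta_\ell>0$ are explicit.
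\end{lem}

\begin{proof}
Let $\Lambda$ be diagonal with $\Lambda(a,a)=\lambda^a$. Then $M\Lambda=M_0\Lambda+TI$, and $M_0\Lambda$ has rank one and trace $\theta=\lambda q+1/q$. So the weight $(M\Lambda)^\ell\Lambda^{-1}$ is proportional to $M_0+w\Lambda^{-1}$, where $w=\theta T^\ell/((\theta+T)^\ell-T^\ell)$. This has the stated form with $\alpha_\ell=q/(1+wq)$ and $e^{\eta_\ell}=(1+wq)(1+w/(\lambda q))$.
\end{proof}

\section{Proof outline for main results}

\subsubsection*{Step 1: Bounded port susceptibility implies rapid mixing.}

We reveal the states of the edges in a random order. The usual local-to-global argument bounds the variance lost at each step by the correlations among the edges that are still hidden. We have no control over those correlations. However, the $j$th revealed edge is uniform among the first $j$, so we can use the correlations among the \emph{revealed} edges instead. Only the closed ones are needed, and these are ports by Lemma~\ref{lem:pin}. Step $j$ costs a factor $1+K/j$, and the product of these factors is polynomial.

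\subsubsection*{Step 2: Large port susceptibility creates two phases.}

A \emph{block} is a graph with $k$ pairwise nonadjacent \emph{terminals} and with fields on all other vertices. Given $h\in\mathbb R^k$ and permutations $\pi_1,\dots,\pi_k$ of $[N]$, we form a \emph{network} from $N$ left copies and $N$ right copies of the block. Terminal $i$ of left copy $j$ is identified with terminal $i$ of right copy $\pi_i(j)$. The resulting vertex is a \emph{hub of type $i$} and has field $e^{h_i}$. Let $X^{(i)}$ be the fraction of hubs of type $i$ that have spin $1$.

\begin{prop}\label{prop:phases}
Under the assumptions of Theorem~\ref{thm:hard}, there are a block with fields at most $\lambda$, a box $Q\subset(-\infty,\log(\lambda q)-3]^k$, a point $h\in Q$, a type $i$, and constants $x_0\in[0,1]$ and $d,C_1>0$ with the following property. For large $N$, with probability at least $0.99$ over independent uniform permutations, the network satisfies
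\[
\mu(X^{(i)}\ge x_0+d)\ge N^{-C_1}\qquad\text{and}\qquad\mu(X^{(i)}\le x_0-d)\ge N^{-C_1}.
\]
\end{prop}

\subsubsection*{Step 3: Two phases simulate $\BIS$.}

The hubs have enough unused field to carry a further long path. Random paths between hubs then simulate any moderate ferromagnetic quadratic interaction between the variables $X^{(i)}$ of several networks. A self-interaction makes $X^{(i)}$ essentially two-valued. Interactions between networks then encode a bipartite graph.

\subsubsection*{Step 4: Locate the threshold by contraction.}

For lower bounds on $\ls$ we estimate the total influence in \eqref{eq:row}. For small $\beta$ we differentiate Weitz's recursion. For $\beta>1$ the pinnings in that recursion can raise fields above $\lambda$, so we prove the required inequality directly on the graph.

\begin{lem}\label{lem:saw}
If $\beta\le2/3$ and $\lambda=\beta^{-D}/(D-1)\ge1$, then $\chi(\lambda)\le\lambda$.
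\end{lem}

\begin{lem}\label{lem:GL}
If all fields are at most $\lambda_c$, then every vertex $r$ satisfies
\[
\sum_w\II(r\to w)\log\frac{\lambda_c}{\lambda_w}\le\log\frac{\lambda_c}{R_r}.
\]
\end{lem}

The upper bound comes from the zero-field Ising model.

\begin{lem}\label{lem:upper}
If $\rho^D<\lh$, then $\chi(\rho^D)=\infty$.
\end{lem}

Sections~\ref{sec:mixing} to~\ref{sec:locate} carry out these four steps. Appendix~\ref{sec:main} combines them.

\section{Rapid mixing from bounded port susceptibility}\label{sec:mixing}

\begin{proof}[Proof of Theorem~\ref{thm:mixing}]
Write $\chi=\chi(\lambda)$ and fix a function $f$ of $\omega$. For $\omega\not\ni e$ put $\nabla_ef(\omega)=f(\omega+e)-f(\omega)$, and define
\[
\mathcal D_e=\sum_{\omega\not\ni e}\phi(\omega+e)(\nabla_ef(\omega))^2,\qquad\mathcal D=\sum_e\mathcal D_e.
\]
Let $\omega_S$ denote the states of the edges in $S$, and put $F_S=\E[f\mid\omega_S]$. Let $V_j$ be the average of $\E\Var(f\mid\omega_S)$ over all sets $S$ of size $j$. Then $V_0=\Var(f)$ and $V_m=0$. If $S$ is a uniform set of size $j$ and $e$ is uniform in $S$, then $S-e$ is a uniform set of size $j-1$. The law of total variance therefore gives
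\begin{equation}\label{eq:step}
V_{j-1}-V_j=\mathop{\E}_{|S|=j}\ \frac1j\sum_{e\in S}\E\Var(F_S\mid\omega_{S-e}).
\end{equation}

Fix $S$ and $e\in S$. Let $\tau$ be a value of $\omega_S$ in which $e$ is closed. A subscript $\tau$ denotes conditioning on $\omega_S=\tau$. Put $\bar\zeta=\E_\tau\zeta_e=\phi(\tau+e)/\phi(\tau)$. By \eqref{eq:zeta}, $F_S(\tau+e)=\E_\tau[\zeta_e(\omega)f(\omega+e)]/\bar\zeta$, and so
\[
F_S(\tau+e)-F_S(\tau)=\frac{\E_\tau[\zeta_e\nabla_ef]+\Cov_\tau(r_e,f)}{\bar\zeta}.
\]
Here the covariance is taken in the joint law of $(\sigma,\omega)$. By Cauchy--Schwarz, $(\E_\tau[\zeta_e\nabla_ef])^2\le\bar\zeta\,\E_\tau[\zeta_e(\nabla_ef)^2]$. Summing over the values $\tau$ in which $e$ is closed, we obtain
\begin{align}
\E\Var(F_S\mid\omega_{S-e})&=\sum_\tau\phi(\tau)\frac{\bar\zeta}{1+\bar\zeta}\big(F_S(\tau+e)-F_S(\tau)\big)^2\notag\\
&\le2\mathcal D_e+\frac2{b_0}\sum_\tau\phi(\tau)\Cov_\tau(r_e,f)^2.\label{eq:twoscale}
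\end{align}

Now fix $\tau$, and let $e$ range over its closed edges. By Lemma~\ref{lem:pin}, $\sigma$ follows a port system in which each such $e$ owns two ports. Each $r_e$ takes values in $[0,b_1]$ and depends only on the spins at these ports. For any real numbers $y_e$, inequality \eqref{eq:lip} and Definition~\ref{def:port} give
\[
\Var_\tau\Big(\sum_ey_er_e\Big)\le b_1^2\Var_\tau\Big(\sum_{e=uv}|y_e|(\sigma_u+\sigma_v)\Big)\le2b_1^2\chi\sum_ey_e^2.
\]
Take $y_e=\Cov_\tau(r_e,f)$. Then $\sum_ey_e^2=\Cov_\tau(\sum_ey_er_e,f)$, and Cauchy--Schwarz yields
\[
\sum_e\Cov_\tau(r_e,f)^2\le2b_1^2\chi\Var_\tau(f).
\]

Put $K=4b_1^2\chi/b_0$. Substituting the last bound into \eqref{eq:twoscale} and \eqref{eq:step} gives
\[
V_{j-1}\le\Big(1+\frac Kj\Big)V_j+\frac{2\mathcal D}m.
\]
Hence $\Var(f)\le2\mathcal D\prod_{j=1}^m(1+K/j)\le2\mathcal D\exp(K+K\log m)$. The Dirichlet form of the Glauber dynamics is
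\[
\frac1m\sum_e\sum_{\omega\not\ni e}\frac{\phi(\omega+e)}{1+\zeta_e(\omega)}(\nabla_ef(\omega))^2\ge\frac{\mathcal D}{m(1+b_1)},
\]
and the theorem follows.
\end{proof}

\section{Phase coexistence from large port susceptibility}

\subsection{The free energy of a network}

Fix a block. Let $f(z)$ be its partition function with the terminals pinned to $z\in\{0,1\}^k$. This function is positive and log-supermodular. For $y\in\mathbb R^k$, let $\nu_y$ be the distribution proportional to $f(z)e^{\langle y,z\rangle}$. Let $F(y)$ be the logarithm of its normalizing constant, and let $\Sigma(y)$ be its covariance matrix.

In this section $m\in[0,1]^k$ denotes a vector of marginals, and $\mathsf H$ denotes entropy. Define
\[
W(m)=\inf_y\{F(y)-\langle y,m\rangle\},\qquad\mathcal B_h(m)=2W(m)-\sum_i\mathsf H(m_i)+\langle h,m\rangle,\qquad\Phi(h)=\sup_m\mathcal B_h(m).
\]
Since $W$ is finite and concave, the supremum is unchanged if we restrict $m$ to the open cube. For such $m$ there is a unique $y=y(m)$ for which $\nu_y$ has mean $m$. By Legendre duality,
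\[
W(m)=\E_{\nu_y}\log f+\mathsf H(\nu_y),\qquad\nabla W(m)=-y,\qquad\nabla^2W(m)=-\Sigma(y)^{-1}.
\]

We use the following theorem of Ruozzi \cite{Ruo12}. Consider a weight $\prod_u\varphi_u(z_u)\prod_a\psi_a(z_a)$ on binary variables, where every factor $\psi_a$ is log-supermodular and variable $u$ occurs in $d_u$ of these factors. For any distributions $\nu_a$ and $\nu_u$ whose single-variable marginals agree,
\begin{equation}\label{eq:ruozzi}
\log Z\ge\sum_a\big(\E_{\nu_a}\log\psi_a+\mathsf H(\nu_a)\big)+\sum_u\big(\E_{\nu_u}\log\varphi_u+(1-d_u)\mathsf H(\nu_u)\big).
\end{equation}

\begin{lem}\label{lem:free}
The partition function $Z_\pi(h)$ of the network satisfies $Z_\pi(h)\ge e^{N\Phi(h)}$ for all permutations. For independent uniform permutations, $\E Z_\pi(h)\le(N+1)^{2k}e^{N\Phi(h)}$.
\end{lem}

\begin{proof}
For the lower bound, apply \eqref{eq:ruozzi} with the hubs as variables and the $2N$ blocks as factors. Using $\nu_{y(m)}$ on every factor gives $\log Z_\pi(h)\ge N\mathcal B_h(m)$.

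For the upper bound, let $U(m)$ be the total weight of $N$ disjoint blocks in which exactly $Nm_i$ copies of terminal $i$ have spin $1$, for each $i$. For every $y$ we have $U(m)e^{N\langle y,m\rangle}\le e^{NF(y)}$, so $U(m)\le e^{NW(m)}$. A left assignment and a right assignment with the same counts are matched by $\pi_i$ with probability $1/\binom N{Nm_i}\le(N+1)e^{-N\mathsf H(m_i)}$. Hence each of the $(N+1)^k$ possible vectors $m$ contributes at most $(N+1)^ke^{N\mathcal B_h(m)}$ to $\E Z_\pi(h)$.
\end{proof}

\begin{lem}\label{lem:brouwer}
Suppose that changing any one terminal from $0$ to $1$ always changes $\log f$ by an amount in $[b_-,b_+]$. Suppose also that $\Sigma(y^0)\not\preceq2\diag\Sigma(y^0)$ for some $y^0$. Then $\mathcal B_h$ has at least two maximizers for some $h$ in the box $Q=\prod_i[y^0_i-b_+,\,y^0_i-b_-]$.
\end{lem}

\begin{proof}
Put $b_i(m)=\logit m_i-y_i(m)$. Under $\nu_y$, all conditional log-odds of $z_i$ lie in $y_i+[b_-,b_+]$. The same then holds for the marginal, so $b_i(m)\in[b_-,b_+]$. We have
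\[
\partial_i\mathcal B_h(m)=h_i-2y_i(m)+\logit m_i=h_i+2b_i(m)-\logit m_i.
\]
Thus, for all $h\in Q$, the maximum over the open cube is attained, and only within one fixed compact subset. A maximizer satisfies $y(m)=h+b(m)$. Its Hessian $-2\Sigma^{-1}+(\diag\Sigma)^{-1}$ is negative semidefinite, which means $\Sigma\preceq2\diag\Sigma$. So no maximizer has $y(m)=y^0$.

Suppose that the maximizer $m(h)$ in the open cube is unique for every $h\in Q$. Then it is continuous in $h$, and $h\mapsto y^0-b(m(h))$ maps $Q$ continuously into itself. Brouwer's theorem gives a fixed point $h$. There $y(m(h))=h+b(m(h))=y^0$, a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:phases}}

Write $q_0=q(\lambda_0)$ and $q=q(\lambda)$, so that $q_0<q$. In Lemma~\ref{lem:path}, applied with $\lambda$, fix $\ell$ so large that $\eta:=\eta_\ell\le1$ and $\alpha:=\alpha_\ell\ge q_0$. Put $y_*=\log(\lambda q^2)-4$ and
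\[
\delta_*=\frac{\alpha e^{y_*+\eta}}{1+\alpha e^{y_*+\eta}}-\frac{\alpha e^{y_*}}{1+\alpha e^{y_*}}>0.
\]
Since $\chi(\lambda_0)=\infty$, there is a port system for $\lambda_0$ with $\delta_*^2\lambda_{\max}(C)>1/2$. By continuity we may take its fields to be rational. Let $k$ be its number of ports.

At each port, attach a path of length $\ell$ with interior fields $\lambda$, and make its far end a terminal. Suppose the terminal is given field $e^{y_*}$. Then summing out the path and the terminal multiplies the field at the port by
\[
\alpha\,\frac{1+\alpha e^{y_*+\eta}}{1+\alpha e^{y_*}}\ge q_0.
\]
We divide $\lambda_v$ by this factor once for each port at $v$. Since $\lambda_v\le\lambda_0q_0^{p_v}$, the new field is at most $\lambda_0$. This defines the block.

Let $y^0=(y_*,\dots,y_*)$. With terminal fields $e^{y_*}$, the spins on the port system have their original Gibbs distribution. Given these spins, the terminals are independent, and terminal $i$ has mean $\mathrm{const}+\delta_*\sigma_{v(i)}$. Hence $\Sigma(y^0)\succeq\delta_*^2C$, while $2\diag\Sigma(y^0)\preceq\frac12I$. So Lemma~\ref{lem:brouwer} applies, with $[b_-,b_+]=[\log\alpha,\log\alpha+\eta]$. Every coordinate in $Q$ is at most $y_*-\log\alpha\le\log(\lambda q)-3$.

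We obtain $h\in Q$ with two maximizers $m,m'$. Choose $i$ with $m_i\ne m_i'$, and write $\{m_i,m_i'\}=\{x_0-2d,\,x_0+2d\}$ with $d>0$. Let $\mathbf e_i$ be the $i$th unit vector. Evaluating at the two maximizers gives
\[
\Phi(h+s\mathbf e_i)\ge\Phi(h)+sx_0+2d|s|\qquad\text{for all real }s.
\]
By Lemma~\ref{lem:free} and Markov's inequality, with probability at least $0.99$ we have $Z_\pi(h)\le N^{C_0}e^{N\Phi(h)}$ for a constant $C_0$. On this event, $Y=X^{(i)}-x_0$ satisfies
\[
\E_\mu e^{tY}=e^{-tx_0}\frac{Z_\pi(h+t\mathbf e_i/N)}{Z_\pi(h)}\ge N^{-C_0}e^{2d|t|}\qquad\text{for all real }t.
\]
Choose $t>0$ with $e^{dt}=2N^{C_0}$. Then $2e^{dt}\le\E_\mu e^{tY}\le e^{dt}+e^t\mu(Y\ge d)$. Therefore $\mu(Y\ge d)\ge e^{-t}=(2N^{C_0})^{-1/d}$. Using $-t$ gives the same bound for $\mu(Y\le-d)$. \qed

\section{From coexistence to hardness}

Throughout this section we use the block and the box $Q$ of Proposition~\ref{prop:phases}. We may assume that $\lambda$ is rational, by decreasing it slightly.

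\subsection{Simulating dense interactions}

Take $n\le N^{1/20}$ disjoint copies of a network with hub fields given by some $h\in Q$. Fix a type $i$, and let $X_a$ be the value of $X^{(i)}$ in copy $a$. Let $J_{ab}\ge0$ for $a\le b$, and let $t_a$ be real, with $\sum J_{ab}+\sum|t_a|\le N^{1/20}$. Let $w(\sigma)$ be the weight of $\sigma$ on the disjoint union, multiplied by
\[
\exp\Big(\sum_{a\le b}J_{ab}X_aX_b+\sum_at_aX_a\Big).
\]

\begin{lem}\label{lem:dense}
There is a randomized polynomial-time construction that fails with probability $O(N^{-1/2})$, and otherwise outputs an instance with fields at most $\lambda$. After the added vertices are summed out, its weight is an explicit constant times a function $w'(\sigma)$, and
\[
\E\Big[\mathbf 1[\text{no failure}]\sum_\sigma|w'(\sigma)-w(\sigma)|\Big]=O(N^{-1/20})\sum_\sigma w(\sigma).
\]
\end{lem}

\begin{proof}
Choose $\ell=O(\log N)$ with $\eta:=\eta_\ell=\Theta(N^{-1/5})$. For each $a\le b$, add $\lfloor J_{ab}/\eta\rfloor$ paths of length $\ell$ with interior fields $\lambda$. The two ends of each path are independent uniform hubs of type $i$ in copies $a$ and $b$. There are $O(N^{1/4})$ paths, so all ends are distinct except with probability $O(N^{-1/2})$. If they are not, we declare failure.

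Divide the field at each end by $\alpha_\ell$. Multiply the field of every hub of type $i$ in copy $a$ by $e^{t_a/N}$. Since $e^{h_i}\le\lambda qe^{-3}$, all fields remain at most $\lambda$.

By Lemma~\ref{lem:path}, $w'(\sigma)=w(\sigma)e^\Xi$, where
\[
\Xi=\eta\sum_{\text{paths }uv}\sigma_u\sigma_v-\sum_{a\le b}J_{ab}X_aX_b.
\]
Fix $\sigma$. Then $|\E\Xi|\le n^2\eta=O(N^{-1/10})$. Up to a constant, $\Xi$ is a sum of $O(N^{1/4})$ independent variables with values in $[0,\eta]$. By Hoeffding's lemma and Jensen's inequality, both $\E e^\Xi$ and $\E e^{2\Xi}$ equal $1+O(N^{-1/10})$. Hence $\E|e^\Xi-1|=O(N^{-1/20})$. Multiply by $w(\sigma)$ and sum over $\sigma$.
\end{proof}

\subsection{Making the gadget two-valued}

\begin{lem}\label{lem:polar}
Let $X\in[0,1]$ satisfy the two tail bounds of Proposition~\ref{prop:phases}, and let $N$ be large. Put $J_0=N^{1/50}$ and $v=d^2/8$. There are $J\in[J_0,2J_0]$, $t=O(J_0)$ and $x_-,x_+\in[-2,3]$ such that, when the law of $X$ is reweighted by $e^{JX^2+tX}$,
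\[
x_-+\frac v2\le\E X\le x_+-\frac v2\qquad\text{and}\qquad\E\dist(X,\{x_-,x_+\})=O(N^{-1/100}).
\]
\end{lem}

\begin{proof}
Put $Y=X-x_0$, so that $|Y|\le1$. For $J\in[J_0,2J_0]$, reweight by $e^{JY^2+sY}$, where $s=s(J)$ is the unique value that makes $\E Y=0$. The function $s(J)$ is smooth. Before normalization, one sign of $Y$ contributes at least $dN^{-C_1}e^{d|s|}$ to the mean in absolute value, and the other contributes at most $e^J$. So $|s|=O(J_0)$.

The event $|Y|\le d/2$ has weight at most $e^{Jd^2/4+|s|d/2}$. The total weight is at least $N^{-C_1}e^{Jd^2+|s|d}$. Thus this event has probability at most $1/2$, and $\E Y^2\ge v$.

Differentiating the constraint $\E Y=0$ gives $s'=-\Cov(Y^2,Y)/\Var(Y)$. Therefore
\[
\frac{\mathrm d}{\mathrm dJ}\E Y^2=\Var(Y^2)-\frac{\Cov(Y^2,Y)^2}{\Var(Y)}=\E P(Y)^2,\qquad\text{where } P(y)=y^2-\frac{\E Y^3}{\E Y^2}\,y-\E Y^2.
\]
Since $0\le\E Y^2\le1$, some $J\in[J_0,2J_0]$ has $\E P(Y)^2\le1/J_0$.

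The coefficients of $P$ are at most $1$ in absolute value, and its constant term is at most $-v$. So its roots satisfy $-2\le y_-\le-v/2$ and $v/2\le y_+\le2$. It follows that $\dist(Y,\{y_-,y_+\})\le2|P(Y)|/v$. Take $x_\pm=x_0+y_\pm$ and $t=s-2Jx_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}

Counting independent sets is $\BIS$-hard on bipartite graphs of maximum degree $6$ \cite{CGG16}. Let $B$ be such a graph, with $n$ vertices and sides $U,U'$, and let $\eps$ be the required accuracy. Take $N=\lceil n/\eps\rceil^{C_2}$ for a large constant $C_2\ge50$, and put $\delta=N^{-1/200}$. We may assume that $N$ is large. Draw the permutations of the network once. With probability at least $0.99$ they satisfy Proposition~\ref{prop:phases}.

\paragraph{Finding the parameters.}
Consider tuples $(h,i,J,t,x_-,x_+)$ with $h\in Q$, $J\in[0,2J_0]$, $|t|\le J_0\log N$ and $x_\pm\in[-2,3]$. For each tuple, let $\nu$ be the law of $X=X^{(i)}$ at hub fields $h$, reweighted by $e^{JX^2+tX}$. We look for a tuple such that, under $\nu$,
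\begin{equation}\label{eq:good}
x_-+\frac v8\le\E X\le x_+-\frac v8\qquad\text{and}\qquad\E\dist(X,\{x_-,x_+\})\le\delta.
\end{equation}
The constant $v$ can be replaced by any positive rational lower bound, which is built into the reduction.

Restrict the real parameters to a grid of mesh $N^{-2}$. The grid has polynomial size because $k$ is a constant. Rounding to the grid changes the density of $\nu$ by a factor $1+O(1/N)$. So by Lemma~\ref{lem:polar}, some grid point satisfies \eqref{eq:good} with $v/4$ and $\delta/4$ in place of $v/8$ and $\delta$.

Using the oracle, we can sample from $\nu$ within total variation distance $O(N^{-1/20})$. To do so, apply Lemma~\ref{lem:dense} to a single copy, with fresh randomness each time, and use the sampler from Section~\ref{sec:prelim}. With $N$ samples for each grid point, we estimate both expectations in \eqref{eq:good} to within $\delta/8$ at all grid points, except with exponentially small probability. This finds a tuple satisfying \eqref{eq:good}.

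Put $\xi=(X-x_-)/(x_+-x_-)$, and let $s\in\{0,1\}$ be the value nearest to $\xi$. Then $|\xi|=O(1)$ and $\E|\xi-s|=O(\delta)$. Our estimate of $\E X$ gives a number $p$, bounded away from $0$ and $1$, with $\nu(s=1)=p+O(\delta)$.

\paragraph{Encoding the graph.}
Take independent copies $X_a\sim\nu$, one for each vertex $a$ of $B$, with corresponding variables $\xi_a$ and $s_a$. Put $K=\log(60n/\eps)$ and
\[
\Psi(\xi)=\sum_a\xi_a\log\frac{1-p}p-K\sum_{ab\in E(B),\ a\in U}\xi_a(1-\xi_b).
\]
Call $a\in U$ occupied if $s_a=1$, and call $b\in U'$ occupied if $s_b=0$. Let $Z_K$ be the sum over $s\in\{0,1\}^n$ of $e^{-Kj(s)}$, where $j(s)$ counts the edges with two occupied ends. Then
\[
\E e^{\Psi(s)}=(1+O(n\delta))(1-p)^nZ_K.
\]
Under the weights defining $Z_K$, any given edge has two occupied ends with probability at most $e^{-K}$, as one sees by vacating one end. There are at most $3n$ edges. So the number of independent sets of $B$ lies between $(1-\eps/20)Z_K$ and $Z_K$.

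Since $B$ has bounded degree, $|\Psi(\xi)-\Psi(s)|\le O(K)\sum_a|\xi_a-s_a|$. Given $s$, the terms $|\xi_a-s_a|$ are independent and bounded, with means $O(\delta)$. Hence
\[
\E e^{\Psi(\xi)}=\big(1\pm\delta e^{O(K)}\big)^n\,\E e^{\Psi(s)}.
\]
The constants here do not depend on $C_2$. For large $C_2$, all the relative errors involving $\delta$ are therefore below $\eps/20$.

\paragraph{Calling the oracle.}
It remains to estimate $\E e^{\Psi(\xi)}$. Up to an explicit additive constant, $\sum_a(JX_a^2+tX_a)+\Psi(\xi)$ is a quadratic polynomial of the kind allowed in Lemma~\ref{lem:dense}. Its quadratic coefficients are nonnegative, and the total size of its coefficients is $O(nJ_0\log N)\le N^{1/20}$.

Apply Lemma~\ref{lem:dense} to this polynomial on $n$ copies of the network, and separately to $JX^2+tX$ on one copy. By Markov's inequality, with probability at least $0.99$ both partition functions have relative error $O(N^{-1/20})$. Estimate them with the oracle to the same accuracy. The first, divided by the $n$th power of the second, equals $\E e^{\Psi(\xi)}$ up to an explicit factor and a relative error $O(nN^{-1/20})$.

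This approximates the number of independent sets of $B$ within a factor $1\pm\eps$. After the usual amplification of the oracle calls, the success probability exceeds $3/4$. \qed

\section{Locating the threshold}\label{sec:locate}

\subsection{Contraction on the self-avoiding walk tree}

\begin{proof}[Proof of Lemma~\ref{lem:saw}]
Since $q<\beta$, it suffices to consider systems with $\lambda_v\le\lambda\beta^{p_v}$. Write $j_r=\deg(r)+p_r$. Each edge multiplies a conditional ratio by $\beta$ or by $1/\gamma<\beta$, so $R_r\le\lambda\beta^{j_r}$. We show by induction on the number of vertices that
\begin{equation}\label{eq:sawclaim}
\sum_wp_w\,\II(r\to w)\le j_r.
\end{equation}
Given this, $\Var(\sigma_r)\le R_r$ and \eqref{eq:row} yield $\chi(\lambda)\le\lambda\max_jj\beta^j\le\lambda$.

Let $rv_1,\dots,rv_d$ be the edges at $r$. Weitz's telescoping \cite{Wei06} gives $R_r=\lambda_r\prod_ig(R_i)$. Here $R_i$ is the ratio of $v_i$ in a system $G_i$ on $G-r$. In this system, the field of $v_l$ is multiplied by $1/\gamma$ for each $l<i$ and by $\beta$ for each $l>i$. We count each such factor as an extra port, so that $G_i$ is again of the stated form. Let $j'_i$ be the degree of $v_i$ in $G_i$ plus its number of ports there.

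As in \cite{CLV20}, we differentiate the recursion using \eqref{eq:deriv}. For $w\ne r$ this gives
\[
\II(r\to w)=\sum_i\psi(R_i)\,\II_{G_i}(v_i\to w),\qquad\psi(x)=\frac{(\beta\gamma-1)x}{(\beta x+1)(x+\gamma)}\le\min\Big\{\frac1{\Delta_c},\,\beta x\Big\}.
\]
By induction, the left side of \eqref{eq:sawclaim} is at most $p_r+\sum_i\psi(R_i)j_i'$. If $j_i'\le D-2$, then $\psi(R_i)j_i'\le\lfloor\Delta_c\rfloor/\Delta_c\le1$. Otherwise $j_i'\ge D-1\ge2$. Since $j\beta^j$ is nonincreasing for $j\ge2$, in that case
\[
\psi(R_i)j_i'\le j_i'\lambda\beta^{j_i'+1}\le(D-1)\lambda\beta^D=1.
\]
This proves \eqref{eq:sawclaim}.
\end{proof}

\subsection{Contraction without the tree}

We first isolate an elementary inequality.

\begin{lem}\label{lem:elem}
Let $A,B>0$ and $\kappa,X,Y\ge0$. If $BY\le AX$ and $X+Y\le\kappa+\log(B/A)$, then
\[
(1-\kappa/2)A(1+X)-(1+\kappa/2)B(1-Y)\le0.
\]
\end{lem}

\begin{proof}
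Put $S=\kappa+\log(B/A)\ge0$. The expression is affine in $(X,Y)$. So it suffices to check it at $(0,0)$, at $(S,0)$, and at $(BS,AS)/(A+B)$.

At the first two points, $A(1+X)\le Ae^S=Be^\kappa$. The claim follows from $(1-\kappa/2)e^\kappa\le1+\kappa/2$ when $\kappa<2$, and it is trivial when $\kappa\ge2$.

At the third point the expression equals
\[
A-B+\frac{2AB}{A+B}\log\frac BA-\frac{\kappa(A-B)^2}{2(A+B)}.
\]
If $B\ge A$, this is nonpositive because $\log x\le(x-1/x)/2$ for $x\ge1$. If $B<A$, then $\kappa\ge\log(A/B)$. The expression is then at most $A-B-\frac{A+B}2\log\frac AB\le0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:GL}]
Put $L=\log\lambda_c$, $a_w=L-\log\lambda_w\ge0$ and $H(\sigma)=\sum_wa_w\sigma_w$. We must show that
\[
\Gamma:=\log R_r+\E[H\mid\sigma_r=1]-\E[H\mid\sigma_r=0]\le L.
\]
We use induction on the number of edges. Since influences are nonnegative, the induction hypothesis remains valid if fields are lowered while $H$ is kept fixed. If $r$ is isolated, then $\Gamma=L$.

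Otherwise, pick an edge $e=rv$ and replace its weight by
\[
\exp\Big(-s\,\mathbf 1[\sigma_r\ne\sigma_v]-\frac L2(1-e^{-s})(\sigma_r+\sigma_v)\Big),\qquad0\le s\le s_1:=\tfrac12\log(\beta\gamma).
\]
At $s=s_1$ this is $M/\gamma$, by the definition of $\lambda_c$. Also let $a_v=b$ vary in $[0,\infty)$, both in the field of $v$ and in $H$. This defines a smooth function $\Gamma(s,b)$.

At $s=0$ the edge is absent, so $\Gamma(0,b)\le L$ by induction. As $b\to\infty$, the function $\Gamma(s,b)$ converges uniformly in $s$ to the corresponding quantity on $G-v$ with lowered fields. That limit is also at most $L$.

Suppose that $\Gamma>L$ somewhere. For small $\eps>0$, the function $\Gamma-\eps s$ then attains a maximum larger than $L$, at a point with $s>0$. At that point
\begin{equation}\label{eq:max}
\Gamma>L,\qquad\partial_s\Gamma\ge\eps,\qquad\partial_b\Gamma\le0.
\end{equation}
Put $\kappa=Le^{-s}$, $A=\mu(\sigma_v=1\mid\sigma_r=1)$ and $B=\mu(\sigma_v=0\mid\sigma_r=0)$. Let $H_c=\E[H\mid\sigma_r=\sigma_v=c]$, and define
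\[
X=H_1-\E[H\mid\sigma_r=1],\qquad Y=\E[H\mid\sigma_r=0]-H_0.
\]
Both are nonnegative by FKG. The covariance of $H$ and $\sigma_v$ is $AX$ given $\sigma_r=1$, and $BY$ given $\sigma_r=0$.

The $b$-derivative of the log-weight is $-\sigma_v$. Its $s$-derivative is $-(1+\kappa/2)+(1-\kappa/2)\sigma_v$ when $\sigma_r=1$, and $-(1+\kappa/2)\sigma_v$ when $\sigma_r=0$. Hence
\[
\partial_b\Gamma=BY-AX,\qquad\partial_s\Gamma=(1-\kappa/2)A(1+X)-(1+\kappa/2)B(1-Y).
\]
In the first formula, the derivative $-\II(r\to v)$ of $\log R_r$ cancels against the explicit dependence of $H$ on $b$.

Now delete $e$, and merge $r$ and $v$ into one vertex with field $\lambda_r\lambda_v/\lambda_c=e^{L-a_r-b}$. Any loops are absorbed into this field, which only lowers it. The merged vertex has ratio $R_r(A/B)e^{-\kappa}$, so the induction hypothesis gives
\[
\log R_r+\log(A/B)-\kappa+H_1-H_0\le L.
\]
Since $\Gamma=\log R_r+H_1-H_0-X-Y>L$, it follows that $X+Y\le\kappa+\log(B/A)$. By \eqref{eq:max} we also have $BY\le AX$. Lemma~\ref{lem:elem} now gives $\partial_s\Gamma\le0$, which contradicts \eqref{eq:max}.
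\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Let $\lambda=\rho^D$, so that $q\ge1/\rho$. Put $\theta=1/\Delta_c$, and choose $\delta>0$ with $(1-\delta)\theta>1/(D-1)$. Take $D$-regular expanders with $n$ vertices and girth tending to infinity. On these graphs, bond percolation with parameter $(1-\delta)\theta$ has a component of size $\Omega(n)$ with probability tending to one \cite{ABS04}.

Delete each edge independently with probability $\delta$, and put a port at each end of every deleted edge. Give each vertex $v$ the field $\rho^{\deg(v)}$, using its degree after the deletions. Since $\rho^{\deg(v)}=\lambda\rho^{-p_v}\le\lambda q^{p_v}$, this is a port system.

Its Gibbs distribution is the zero-field Ising model with coupling $J$ given by $\tanh J=\theta$. The standard Fortuin--Kasteleyn measure of this model dominates percolation with parameter $\theta$ \cite[Theorem 3.21]{Gri06}. So $4\Cov(\sigma_u,\sigma_v)$ is at least the probability that $u$ and $v$ are connected in that percolation.

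For distinct edges $e,e'$, let $\mathcal E_{e,e'}$ be the event that, in $(1-\delta)\theta$-percolation on the original graph, an end of $e$ is joined to an end of $e'$ by a path avoiding both edges. This event is independent of whether $e$ and $e'$ are deleted. It holds whenever both edges touch the same component. Averaging over the deletions gives
\[
\E[\mathbf 1^{\mathsf T}C\mathbf 1]\ge\frac{\delta^2}4\sum_{e\ne e'}\Pr(\mathcal E_{e,e'})=\Omega(n^2).
\]
There are at most $Dn$ ports, so some outcome has $\lambda_{\max}(C)=\Omega(n)$.
\end{proof}

\begin{thebibliography}{CGG+16}\small
\bibitem[ABS04]{ABS04} N. Alon, I. Benjamini, and A. Stacey. Percolation on finite graphs and isoperimetric inequalities. \emph{Ann. Probab.}, 2004.
\bibitem[ALO20]{ALO20} N. Anari, K. Liu, and S. Oveis Gharan. Spectral independence in high-dimensional expanders and applications to the hardcore model. \emph{FOCS}, 2020.
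\bibitem[CGG+16]{CGG16} J.-Y. Cai, A. Galanis, L. A. Goldberg, H. Guo, M. Jerrum, D. \v{S}tefankovi\v{c}, and E. Vigoda. \#BIS-hardness for 2-spin systems on bipartite bounded degree graphs in the tree non-uniqueness region. \emph{J. Comput. Syst. Sci.}, 2016.
\bibitem[CLV20]{CLV20} Z. Chen, K. Liu, and E. Vigoda. Rapid mixing of Glauber dynamics up to uniqueness via contraction. \emph{FOCS}, 2020. arXiv:2004.09083.
\bibitem[DGGJ04]{DGGJ04} M. Dyer, L. A. Goldberg, C. Greenhill, and M. Jerrum. The relative complexity of approximate counting problems. \emph{Algorithmica}, 2004.
\bibitem[DSS23]{DSS23} J. Ding, J. Song, and R. Sun. A new correlation inequality for Ising models with external fields. \emph{Probab. Theory Relat. Fields}, 2023.
\bibitem[ES88]{ES88} R. G. Edwards and A. D. Sokal. Generalization of the Fortuin--Kasteleyn--Swendsen--Wang representation and Monte Carlo algorithm. \emph{Phys. Rev. D}, 1988.
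\bibitem[FGY26a]{FGY26a} W. Feng, H. Guo, and M. Yang. Rapid mixing in positively weighted restricted Boltzmann machines. arXiv:2604.00963, 2026.
\bibitem[FGY26b]{FGY26b} W. Feng, H. Guo, and Y. Yang. Fast counting and sampling for ferromagnetic two-spin systems. arXiv:2607.05248, 2026.
\bibitem[GJ07]{GJ07} L. A. Goldberg and M. Jerrum. The complexity of ferromagnetic Ising with local fields. \emph{Combin. Probab. Comput.}, 2007.
\bibitem[GJP03]{GJP03} L. A. Goldberg, M. Jerrum, and M. Paterson. The computational complexity of two-state spin systems. \emph{Random Struct. Algorithms}, 2003.
\bibitem[GL18]{GL18} H. Guo and P. Lu. Uniqueness, spatial mixing, and approximation for ferromagnetic 2-spin systems. \emph{ACM Trans. Comput. Theory}, 2018. arXiv:1511.00493.
\bibitem[GLL20]{GLL20} H. Guo, J. Liu, and P. Lu. Zeros of ferromagnetic 2-spin systems. \emph{SODA}, 2020.
\bibitem[Gri06]{Gri06} G. Grimmett. \emph{The Random-Cluster Model}. Springer, 2006.
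\bibitem[JS93]{JS93} M. Jerrum and A. Sinclair. Polynomial-time approximation algorithms for the Ising model. \emph{SIAM J. Comput.}, 1993.
\bibitem[KR80]{KR80} S. Karlin and Y. Rinott. Classes of orderings of measures and related correlation inequalities I. \emph{J. Multivariate Anal.}, 1980.
\bibitem[LLY13]{LLY13} L. Li, P. Lu, and Y. Yin. Correlation decay up to uniqueness in spin systems. \emph{SODA}, 2013.
\bibitem[LLZ14]{LLZ14} J. Liu, P. Lu, and C. Zhang. The complexity of ferromagnetic two-spin systems with external fields. \emph{RANDOM}, 2014.
\bibitem[LY93]{LY93} S. L. Lu and H.-T. Yau. Spectral gap and logarithmic Sobolev inequality for Kawasaki and Glauber dynamics. \emph{Comm. Math. Phys.}, 1993.
\bibitem[Ruo12]{Ruo12} N. Ruozzi. The Bethe partition function of log-supermodular graphical models. \emph{NIPS}, 2012.
\bibitem[Sly10]{Sly10} A. Sly. Computational transition at the uniqueness threshold. \emph{FOCS}, 2010.
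\bibitem[SS14]{SS14} A. Sly and N. Sun. Counting in two-spin models on $d$-regular graphs. \emph{Ann. Probab.}, 2014.
\bibitem[Von13]{Von13} P. O. Vontobel. Counting in graph covers: a combinatorial characterization of the Bethe entropy function. \emph{IEEE Trans. Inf. Theory}, 2013.
\bibitem[Wei06]{Wei06} D. Weitz. Counting independent sets up to the tree threshold. \emph{STOC}, 2006.
\end{thebibliography}

\appendix
\section{Proof of main results}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:location}]
We first check that $\lambda_c<\lh$. Only $\beta>1$ needs an argument. In that case, strict convexity of the integrand gives
\begin{equation}\label{eq:lhat}
\log\lh=\int_{-\log\rho}^{\log\rho}\frac{\sqrt{\beta\gamma}\,e^u}{\sqrt{\beta\gamma}\,e^u-1}\,\mathrm du>\frac{2\sqrt{\beta\gamma}}{\sqrt{\beta\gamma}-1}\log\rho=\log\lambda_c.
\end{equation}
So $q=q(\lambda_c)<1$. In a port system for $\lambda_c$ we have $\log(\lambda_c/\lambda_w)\ge p_w\log(1/q)$. Lemma~\ref{lem:GL} and \eqref{eq:row} give
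\[
\chi(\lambda_c)\le\frac1{\log(1/q)}\ \sup_{R>0}\frac R{(1+R)^2}\log\frac{\lambda_c}R<\infty.
\]
Hence $\ls\ge\lambda_c>1$. The bound for $\beta\le2/3$ follows from Lemma~\ref{lem:saw}, and it is trivial if $\beta^{-D}/(D-1)<1$. The upper bound follows from \eqref{eq:threshold}, Lemma~\ref{lem:upper}, and the monotonicity of $\chi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:limits}]
As $\rho\downarrow1$ we eventually have $\beta>1$. The integral in \eqref{eq:lhat} then shows that $\log\lh/\log\rho\to\Delta_c+1$, and we use $\lambda_c\le\ls\le\lh$. As $\rho\to\infty$ we have $\beta=\sqrt{\beta\gamma}/\rho\to0$, and we use $\beta^{-D}/(D-1)\le\ls\le\rho^D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\lambda<\ls$. After increasing $\lambda$, we may assume that it is rational, that $\lambda\ge1$, and that $\chi(\lambda)<\infty$. By \eqref{eq:zeta}, $\log(1/\min\phi)=O(m)$. So Theorem~\ref{thm:mixing} gives a sampler for $\phi$ that takes $O(m^{1+K}(m+\log(1/\eps)))$ steps, each of polynomial cost. Assigning spins to the components then samples $\mu$.

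For counting, $Z$ equals the explicit total weight of the pairs $(\sigma,\emptyset)$ divided by $\phi(\emptyset)$. Write $\phi(\emptyset)$ as the product over $j$ of the probability that edge $j$ is closed, given that all earlier edges are closed. Each factor is at least $1/(1+b_1)$. Each conditional measure is the random-cluster measure of a subgraph with lower fields. Estimating the factors by sampling gives an $\fpras$.

Now let $\lambda>\ls$. If $\ls<\lh$, choose $\ls<\lambda_0<\lambda_1<\min\{\lambda,\lh\}$. Then $\chi(\lambda_0)=\infty$, and Theorem~\ref{thm:hard} gives hardness already with fields at most $\lambda_1$.

If $\ls=\lh$, then $\lambda>\lh$, which means $g(\lambda)>1$. A pendant vertex with field $\lambda$ multiplies the field of its neighbor by $g(\lambda)$. So a constant number of pendant vertices at each vertex simulates all fields up to $2\rho^D$, and hardness follows from \cite{LLZ14}.

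In both cases, the reduction to $\BIS$ is given by \cite{GJ07}.
\end{proof}

\end{document}
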